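\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\z{\mathbf{z}}
\newcommand\dx{\,\mathrm{d}x}
\newcommand\dH{\,\mathrm{d}\mathcal{H}^{d-1}}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\pair[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\T}{Tr}

\title[The DtN-operator for the $1$-Laplacian by duality]{A short proof of the
  Hauer--Maz\'on theorem\\ on the Dirichlet-to-Neumann operator\\ of the $1$-Laplacian}
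\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Hauer and Maz\'on that the
  Dirichlet-to-Neumann operator of the $1$-Laplacian is everywhere defined and
  $m$-completely accretive in $L^1$, homogeneous of order zero, closed, and the
  sub-differential of a continuous seminorm. We write this seminorm as the
  distance to a subspace built from $C^1$-functions. Complete accretivity then
  follows from the triangle inequality, and the range condition from minimizing
  a quadratic functional on a compact set. The proof uses no Robin problem, no
  $p$-Laplace approximation and no chain rule in $BV$, and it extends the
  theorem from $C^1$-domains to Lipschitz domains.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

The purpose of this note is to derive, by a short argument, the basic
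properties of the \emph{Dirichlet-to-Neumann operator} $\Lambda$ of the
$1$-Laplacian. Formally, $\Lambda$ sends a boundary function $h$ to the flux
$Du\cdot\nu/\abs{Du}$ of a solution $u$ of
\begin{equation}\label{eq:DP}
  \begin{cases}
    -\divi\left(\dfrac{Du}{\abs{Du}}\right)=0&\text{in $\Omega$,}\\
    u=h&\text{on $\partial\Omega$.}
  \end{cases}
\end{equation}
Throughout, $\Omega\subseteq\R^d$, $d\ge2$, is a bounded Lipschitz domain with
outer unit normal $\nu$. We write $\pair{g}{h}=\int_{\partial\Omega}gh\dH$ and
\[
  Z:=\big\{\z\in L^\infty(\Omega;\R^d)\;\big\vert\;\norm{\z}_\infty\le1,\
  \divi\z=0\text{ in }\mathcal{D}'(\Omega)\big\}.
\]
In the notion of solution due to Maz\'on, Rossi and Segura de
Le\'on~\cite{MRS1}, a field $\z\in Z$ takes the place of $Du/\abs{Du}$.
Anzellotti's pairing $(\z,Du)$ and normal trace $[\z,\nu]$ are recalled in
Section~\ref{sec:prelim}, and $\sign(0)=[-1,1]$.

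\begin{definition}
  Let $h\in L^1(\partial\Omega)$. We say that $(u,\z)\in BV(\Omega)\times Z$ is
  a \emph{solution pair for $h$}, and that $u$ is a \emph{weak solution}
  of~\eqref{eq:DP}, if
  \begin{align}
    \label{eq:interior}
    (\z,Du)&=\abs{Du}&&\text{as measures on $\Omega$,}\\
    \label{eq:boundary}
    [\z,\nu]&\in\sign(h-\T u)&&\text{$\mathcal{H}^{d-1}$-a.e.\ on $\partial\Omega$.}
  \end{align}
  The multi-valued operator $\Lambda$, identified with its graph, is given by
  \[
    \Lambda h:=\big\{[\z,\nu]\;\big\vert\;(u,\z)\text{ is a solution pair for }h\big\}.
  \]
\end{definition}

Our argument is organized around the two functionals
\begin{equation}\label{eq:phi}
  \Phi_h(u):=\int_\Omega\abs{Du}+\int_{\partial\Omega}\abs{h-\T u}\dH,
  \qquad
  \varphi(h):=\inf_{v\in C^1(\overline\Omega)}\Phi_h(v),
\end{equation}
where $h\in L^1(\partial\Omega)$, $u\in BV(\Omega)$, and $C^1(\overline\Omega)$
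consists of the restrictions of functions in $C^1(\R^d)$. For domains of class
$C^1$, the following theorem is due to Hauer and
Maz\'on~\cite[Theorem~1.3]{HM}, who take~\eqref{eq:flux} as the definition
of~$\varphi$.

\begin{theorem}\label{thm:main}
  On every bounded Lipschitz domain $\Omega$, the following holds.
  \begin{enumerate}[\upshape(1.)]
  \item $D(\Lambda)=L^1(\partial\Omega)$, and $\Lambda$ is $m$-completely
    accretive in $L^1(\partial\Omega)$.
  \item $\Lambda$ is homogeneous of order zero: $0\in\Lambda0$, and
    $\Lambda(\lambda h)=\Lambda h$ for all $\lambda>0$ and
    $h\in L^1(\partial\Omega)$.
  \item $\Lambda$ is closed in
    $L^1(\partial\Omega)\times L^\infty(\partial\Omega)$ for the product of the
    norm topology and the weak$^*$ topology.
  \item $\varphi:L^1(\partial\Omega)\to[0,\infty)$ is convex, even, homogeneous
    of order one and continuous, and
    $\Lambda=\partial_{L^1\times L^\infty}\varphi$. Moreover,
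    \begin{equation}\label{eq:flux}
      \varphi(h)=\int_{\partial\Omega}[\z,\nu]\,h\dH
    \end{equation}
    for every solution pair $(u,\z)$ for $h$.
  \end{enumerate}
\end{theorem}

We deduce all four statements from a description of $\Lambda$ in which the
solutions $u$ no longer appear. It involves only the set of admissible fluxes
\[
  K:=\big\{[\z,\nu]\;\big\vert\;\z\in Z\big\}\subseteq L^\infty(\partial\Omega).
\]

\begin{theorem}\label{thm:dual}
  The set $K$ is convex and weakly$^*$ compact. For every
  $h\in L^1(\partial\Omega)$,
  \begin{align}
    \label{eq:max}\varphi(h)&=\max_{g\in K}\,\pair{g}{h},\\
    \label{eq:argmax}\Lambda h&=\big\{g\in K\;\big\vert\;\pair{g}{h}=\varphi(h)\big\}.
  \end{align}
\end{theorem}

Theorem~\ref{thm:dual}, which includes the solvability of~\eqref{eq:DP}, is
proved in Section~\ref{sec:DP}, and Theorem~\ref{thm:main} in
Section~\ref{sec:proof}. From the theory of $BV$-functions we use only the
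compact embedding into $L^1$ and the defining properties of $\T u$, $(\z,Du)$
and $[\z,\nu]$, together with their Green formulas. No result on the
$1$-Laplace equation is assumed.

\begin{remark}
  Two points in Theorem~\ref{thm:main} are stated as they are proved in
  \cite[Propositions~5.4 and~5.5]{HM}, and neither can be strengthened. First,
  homogeneity concerns $\lambda>0$: by~\eqref{eq:argmax}, $\Lambda0=K$ differs
  from $\Lambda h$ whenever $\varphi(h)>0$. Second, the field
  in~\eqref{eq:flux} has to satisfy~\eqref{eq:boundary}. Indeed, if $h$ is the
  indicator function of a flat piece $\Gamma$ of $\partial\Omega$ with outer
  normal $e$, then $(0,e)$ is a solution pair and
  $\varphi(h)=\mathcal{H}^{d-1}(\Gamma)$, although $\z=0$ also
  satisfies~\eqref{eq:interior} with $u=0$.
\end{remark}

We end the introduction by comparing the argument with earlier work.

\begin{remark}
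  (a) The proof in~\cite{HM}, which is the only one we know of, starts from the
  existence and characterization theorem of~\cite{MRS1} and has three main
  parts. Complete accretivity is derived from the chain rules for
  $BV$-functions and for the density of $(\z,Du)$. Closedness is obtained by
  passing to the limit in solution pairs, with the help of a convergence result
  for pairings and Modica's semicontinuity theorem~\cite{Modica}. The range
  condition is first proved in $L^2$ from a truncated Robin problem, solved
  in~\cite{MRS2} as a limit of $p$-Laplace problems, and is then extended to
  $L^1$. The results quoted from~\cite{Modica,MRS2} are used there under the
  $C^1$-hypothesis.

  Here, accretivity is checked on $C^1$-competitors instead of solutions, so
  that the classical chain rule suffices (Proposition~\ref{prop:accretive}).
  The resolvent equation is solved in one step for all data in $L^1$
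  (Proposition~\ref{prop:range}). Closedness is read off
  from~\eqref{eq:argmax}.

  (b) The duality behind Theorem~\ref{thm:dual} is due to
  Moradifam~\cite{Moradifam}. He showed that
  $\min_{BV}\Phi_h=\max_K\pair{\cdot}{h}$ and that an optimal field calibrates
  every minimizer, using Fenchel's theorem and a $W^{1,1}$-extension of $h$.
  See also G\'orny~\cite{Gorny}, the monograph~\cite{GMbook} for the least
  gradient problem in general, and~\cite{GM} for duality in gradient flows of
  linear growth. We reprove what we need from the Hahn--Banach distance
  formula, which requires no extension of $h$ and gives the compactness of $K$
  at the same time. Lemma~\ref{lem:gap} is the calibration argument
  of~\cite{MRS1,Moradifam}, and Lemma~\ref{lem:existence} is a variant of the
  classical treatment of relaxed boundary conditions \cite[Chapter~14]{Giusti}.

  (c) The use of inequality~\eqref{eq:contraction} as a criterion for complete
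  accretivity goes back to B\'enilan and Crandall~\cite{BC}. Chill, Hauer and
  Kennedy~\cite{CHK} transfer inequalities of this kind from an interior energy
  to a boundary operator in a Hilbert space setting.
  Proposition~\ref{prop:range} is an $L^1$-version of Moreau's
  decomposition~\cite{Moreau}, in the form used by Chambolle~\cite{Chambolle}
  for the total variation. The description of the sub-differential of a support
  function is standard convex analysis. What we add is the observation that,
  with definition~\eqref{eq:phi}, these tools give the whole of
  Theorem~\ref{thm:main}.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Functions of bounded variation}

Every bounded sequence in $BV(\Omega)$ has a subsequence converging in
$L^1(\Omega)$ to an element of $BV(\Omega)$ \cite[Theorem~3.23]{AFP}. The trace
$\T:BV(\Omega)\to L^1(\partial\Omega)$ agrees with the restriction to
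$\partial\Omega$ on Lipschitz functions, and
\begin{equation}\label{eq:gauss}
  \int_\Omega u\divi\xi\dx+\int_\Omega\xi\cdot\mathrm{d}Du
  =\pair{\xi\cdot\nu}{\T u}
\end{equation}
for all $u\in BV(\Omega)$ and $\xi\in C^1(\R^d;\R^d)$ \cite[Section~5.3]{EG}.

For $\z\in Z$ and $u\in BV(\Omega)$, the pairing $(\z,Du)$ is the distribution
$\divi(u\z)$ on $\Omega$. In particular, $(\z,Dv)=\z\cdot\nabla v$ for
$v\in C^1(\overline\Omega)$. By Anzellotti \cite[Section~1]{Anz} (see also
\cite[Appendix~C]{ACM}), $(\z,Du)$ is a Radon measure, and $\z$ has a normal
trace $[\z,\nu]\in L^\infty(\partial\Omega)$ such that, for all
$u\in BV(\Omega)$,
\begin{gather}
  \label{eq:bounds}
  \abs{(\z,Du)}\le\abs{Du}\ \text{ as measures},\qquad\norm{[\z,\nu]}_\infty\le1,\\
  \label{eq:green}
  \int_\Omega(\z,Du)=\pair{[\z,\nu]}{\T u}.
\end{gather}

\subsection{Completely accretive operators and sub-differentials}

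Let $J_0$ be the set of convex, lower semicontinuous functions
$j:\R\to[0,\infty]$ with $j(0)=0$. Following~\cite{BC}, an operator $A$ in
$L^1(\partial\Omega)$ is \emph{completely accretive} if
\begin{equation}\label{eq:ca}
  \int_{\partial\Omega}j(h-\hat h)\dH\le
  \int_{\partial\Omega}j\big(h-\hat h+\lambda(g-\hat g)\big)\dH
\end{equation}
for all $(h,g),(\hat h,\hat g)\in A$, $\lambda>0$ and $j\in J_0$. It is
\emph{$m$-completely accretive} if, in addition, $I+\lambda A$ is onto
$L^1(\partial\Omega)$ for every $\lambda>0$.

For $j\in J_0$ and $\varepsilon>0$, the Moreau envelope
$j_\varepsilon(r)=\min_s\{j(s)+\abs{r-s}^2/(2\varepsilon)\}$ is convex and of
class $C^1$, the function $\varepsilon j_\varepsilon'$ is nondecreasing and
$1$-Lipschitz, and $0\le j_\varepsilon\uparrow j$ as $\varepsilon\downarrow0$
\cite[Propositions~2.6 and~2.11]{Brezis}.

Finally, the sub-differential $\partial_{L^1\times L^\infty}\varphi(h)$ is the
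set of all $g\in L^\infty(\partial\Omega)$ with
\begin{equation}\label{eq:subdiff}
  \pair{g}{f}\le\varphi(h+f)-\varphi(h)\qquad\text{for all $f\in L^1(\partial\Omega)$.}
\end{equation}

\section{The Dirichlet problem and its dual}\label{sec:DP}

This section contains the proof of Theorem~\ref{thm:dual}. The starting point
is that $\varphi$ is a distance.

\begin{proposition}\label{prop:distance}
  The functional $\varphi$ is a seminorm with $\varphi\le\norm{\cdot}_1$, the
  set $K$ is convex and weakly$^*$ compact, and~\eqref{eq:max} holds.
\end{proposition}

\begin{proof}
  Equip $X=L^1(\Omega;\R^d)\times L^1(\partial\Omega)$ with the sum norm, so
  that $X^*=L^\infty(\Omega;\R^d)\times L^\infty(\partial\Omega)$ carries the
  maximum norm. By~\eqref{eq:phi},
  \[
    \varphi(h)=\dist\big((0,h),V\big),\qquad\text{where}\quad
    V:=\big\{(-\nabla v,v_{\vert\partial\Omega})\;\big\vert\;v\in C^1(\overline\Omega)\big\}.
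  \]
  Since $V$ is a linear subspace, $\varphi$ is a seminorm and
  $\varphi\le\norm{\cdot}_1$.

  The closed unit ball $B$ of the annihilator $V^\perp$ consists of the pairs
  $(\z,g)$ with $\norm{\z}_\infty\le1$, $\norm{g}_\infty\le1$ and
  \[
    \int_\Omega\z\cdot\nabla v\dx=\pair{g}{v}\qquad\text{for all $v\in C^1(\overline\Omega)$.}
  \]
  For such a pair, testing with $v\in C^\infty_c(\Omega)$ gives $\z\in Z$. Then
  $g=[\z,\nu]$ by~\eqref{eq:green}, because the functions
  $v_{\vert\partial\Omega}$ are dense in $L^1(\partial\Omega)$. Conversely,
  $(\z,[\z,\nu])\in B$ for every $\z\in Z$ by~\eqref{eq:bounds}
  and~\eqref{eq:green}. Thus $K$ is the projection of $B$ to the second factor.
  Hence $K$ is convex and, by the Banach--Alaoglu theorem, weakly$^*$ compact.
  The Hahn--Banach formula $\dist(x,V)=\max_{x^*\in B}x^*(x)$ at $x=(0,h)$
  is~\eqref{eq:max}.
\end{proof}

Next, we express~\eqref{eq:interior} and~\eqref{eq:boundary} as a single
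equality between numbers.

\begin{lemma}\label{lem:gap}
  Let $h\in L^1(\partial\Omega)$, $u\in BV(\Omega)$ and $\z\in Z$. Then
  $\pair{[\z,\nu]}{h}\le\Phi_h(u)$, with equality if and only if $(u,\z)$ is a
  solution pair for $h$.
\end{lemma}

\begin{proof}
  By~\eqref{eq:green}, the difference $\Phi_h(u)-\pair{[\z,\nu]}{h}$ equals
  \[
    \int_\Omega\big(\abs{Du}-(\z,Du)\big)
    +\int_{\partial\Omega}\big(\abs{h-\T u}-[\z,\nu](h-\T u)\big)\dH.
  \]
  By~\eqref{eq:bounds}, the measure in the first term and the integrand in the
  second are nonnegative. They vanish exactly when~\eqref{eq:interior}
  and~\eqref{eq:boundary} hold.
\end{proof}

\begin{lemma}\label{lem:existence}
  For each $h\in L^1(\partial\Omega)$, there is $u\in BV(\Omega)$ with
  $\Phi_h(u)\le\varphi(h)$.
\end{lemma}

\begin{proof}
  For $u\in BV(\Omega)$, the number $\Phi_h(u)$ is the total variation on
  $\R^d$ of the vector measure
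  $Du+(h-\T u)\,\nu\,\mathcal{H}^{d-1}_{\vert\partial\Omega}$, whose two parts
  are carried by the disjoint sets $\Omega$ and $\partial\Omega$. Integrating
  test fields against this measure and using~\eqref{eq:gauss}, we get
  \[
    \Phi_h(u)=\sup\Big\{\pair{\xi\cdot\nu}{h}-\int_\Omega u\divi\xi\dx
    \;\Big\vert\;\xi\in C^1_c(\R^d;\R^d),\ \abs{\xi}\le1\Big\}.
  \]
  So $\Phi_h$ is lower semicontinuous on $BV(\Omega)$ for the
  $L^1(\Omega)$-topology.

  Choose $v_n\in C^1(\overline\Omega)$ with $\Phi_h(v_n)\to\varphi(h)$. Then
  $\int_\Omega\abs{\nabla v_n}\dx$ and $\int_{\partial\Omega}\abs{v_n}\dH$ are
  bounded. So is $\int_\Omega\abs{v_n}\dx$, by~\eqref{eq:gauss} with
  $u=\abs{v_n}$ and $\xi(x)=x$. Hence a subsequence converges in $L^1(\Omega)$
  to some $u\in BV(\Omega)$, and $\Phi_h(u)\le\varphi(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
  By Proposition~\ref{prop:distance}, only~\eqref{eq:argmax} remains. If
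  $(u,\z)$ is a solution pair for $h$, then Lemma~\ref{lem:gap} gives
  $\pair{[\z,\nu]}{h}=\Phi_h(u)\ge\pair{k}{h}$ for all $k\in K$. Thus
  $[\z,\nu]$ attains the maximum in~\eqref{eq:max}. Conversely, let $\z\in Z$
  satisfy $\pair{[\z,\nu]}{h}=\varphi(h)$, and take $u$ from
  Lemma~\ref{lem:existence}. Then $\Phi_h(u)\le\pair{[\z,\nu]}{h}$, so $(u,\z)$
  is a solution pair for $h$ by Lemma~\ref{lem:gap}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We treat complete accretivity and the range condition in two propositions, and
then collect the remaining statements.

\subsection{Complete accretivity}

\begin{proposition}\label{prop:accretive}
  The operator $\Lambda$ is completely accretive.
\end{proposition}

\begin{proof}
  Let $(h,g),(\hat h,\hat g)\in\Lambda$, let $p\in C^1(\R)$ satisfy
  $0\le p'\le1$, and put $q=p(h-\hat h)\in L^1(\partial\Omega)$. Given
  $v,\hat v\in C^1(\overline\Omega)$, put
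  $w=p(v-\hat v)\in C^1(\overline\Omega)$. By the triangle inequality,
  \[
    \abs{a-c}+\abs{b+c}\le\abs{a}+\abs{b}
    \qquad\text{if $c=\theta(a-b)$ for some $\theta\in[0,1]$.}
  \]
  This applies pointwise in $\Omega$ to
  $(a,b,c)=(\nabla v,\nabla\hat v,\nabla w)$ by the chain rule, and pointwise
  on $\partial\Omega$ to $(a,b,c)=(h-v,\hat h-\hat v,q-w)$ by the mean value
  theorem. Integrating and adding, we find
  \[
    \Phi_{h-q}(v-w)+\Phi_{\hat h+q}(\hat v+w)\le\Phi_h(v)+\Phi_{\hat h}(\hat v).
  \]
  Since $v$ and $\hat v$ were arbitrary,
  \begin{equation}\label{eq:contraction}
    \varphi(h-q)+\varphi(\hat h+q)\le\varphi(h)+\varphi(\hat h).
  \end{equation}
  By Theorem~\ref{thm:dual}, the left-hand side is at least
  $\pair{g}{h-q}+\pair{\hat g}{\hat h+q}$, and the right-hand side equals
  $\pair{g}{h}+\pair{\hat g}{\hat h}$. Therefore
  \begin{equation}\label{eq:p}
    \pair{g-\hat g}{p(h-\hat h)}\ge0.
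  \end{equation}

  The passage from~\eqref{eq:p} to~\eqref{eq:ca} is standard~\cite{BC}, and we
  include it for completeness. A nondecreasing $1$-Lipschitz function is the
  uniform limit of its mollifications, so~\eqref{eq:p} also holds for
  $p=\varepsilon j_\varepsilon'$, where $j\in J_0$ and $\varepsilon>0$. Since
  $j\ge j_\varepsilon$ and $j_\varepsilon$ is convex,
  \[
    j\big(h-\hat h+\lambda(g-\hat g)\big)
    \ge j_\varepsilon(h-\hat h)+\lambda(g-\hat g)\,j_\varepsilon'(h-\hat h).
  \]
  For $\lambda>0$, the last term is integrable and has nonnegative integral.
  Integrating and letting $\varepsilon\downarrow0$ gives~\eqref{eq:ca} by
  monotone convergence.
\end{proof}

\subsection{The range condition}

\begin{proposition}\label{prop:range}
  Let $f\in L^1(\partial\Omega)$ and $\lambda>0$. Then the functional
  \[
    E(k):=\tfrac{\lambda}{2}\norm{k}_2^2-\pair{k}{f}
  \]
  has a minimizer $g$ on $K$, and $h:=f-\lambda g$ satisfies $g\in\Lambda h$.
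  In particular, $f\in h+\lambda\Lambda h$.
\end{proposition}

\begin{proof}
  Since $L^2(\partial\Omega)\subseteq L^1(\partial\Omega)$, weak$^*$
  convergence in $L^\infty(\partial\Omega)$ implies weak convergence in
  $L^2(\partial\Omega)$. So $E$ is weakly$^*$ lower semicontinuous and has a
  minimizer $g$ on the weakly$^*$ compact set $K$. As $K$ is convex, every
  $k\in K$ satisfies
  \[
    0\le\frac{\mathrm{d}}{\mathrm{d}t}\Big\vert_{t=0}E\big(g+t(k-g)\big)
    =\pair{k-g}{\lambda g-f}=\pair{g}{h}-\pair{k}{h}.
  \]
  By Theorem~\ref{thm:dual}, this means that $g\in\Lambda h$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  (1.) The maximum in~\eqref{eq:max} is attained, so $\Lambda h\neq\emptyset$
  for every $h\in L^1(\partial\Omega)$ by~\eqref{eq:argmax}.
  Propositions~\ref{prop:accretive} and~\ref{prop:range} show that $\Lambda$ is
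  $m$-completely accretive.

  (2.) We have $0\in K=\Lambda0$. For $\lambda>0$, the functionals
  $\pair{\cdot}{h}$ and $\pair{\cdot}{\lambda h}$ have the same maximizers
  on $K$.

  (3.) By~\eqref{eq:argmax}, $\Lambda$ is the zero set of
  $(h,g)\mapsto\varphi(h)-\pair{g}{h}$ in the closed set
  $L^1(\partial\Omega)\times K$. This function is continuous there, because
  $\varphi$ is $1$-Lipschitz by Proposition~\ref{prop:distance} and
  \[
    \abs{\pair{g}{h}-\pair{g_0}{h_0}}\le\norm{h-h_0}_1+\abs{\pair{g-g_0}{h_0}}
    \qquad\text{for $g,g_0\in K$.}
  \]

  (4.) Being a continuous seminorm, $\varphi$ has the listed properties,
  and~\eqref{eq:flux} is contained in~\eqref{eq:argmax}. If $g\in\Lambda h$,
  then $\pair{g}{h+f}\le\varphi(h+f)$ for all $f$ and $\pair{g}{h}=\varphi(h)$,
  which gives~\eqref{eq:subdiff}. Conversely, let $g$
  satisfy~\eqref{eq:subdiff}. Since $\varphi$ is subadditive,
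  \[
    \pair{g}{f}\le\varphi(f)=\max_{k\in K}\,\pair{k}{f}
    \qquad\text{for all $f\in L^1(\partial\Omega)$.}
  \]
  As $K$ is convex and weakly$^*$ closed, the separation theorem yields
  $g\in K$. Taking $f=-h$ in~\eqref{eq:subdiff} gives
  $\pair{g}{h}\ge\varphi(h)$. Hence $g\in\Lambda h$ by Theorem~\ref{thm:dual}.
\end{proof}

\end{document}
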